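\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\lp}{\mathsf{lp}}
\newcommand{\Yes}{\textsf{Yes}\xspace}
\newcommand{\No}{\textsf{No}\xspace}
\newcommand{\rvc}{\textsc{Rank Vertex Cover}\xspace}
\newcommand{\vclp}{\textsc{Vertex Cover Above LP}\xspace}
\newcommand{\problemdefn}[3]{\begin{center}\framebox{\begin{minipage}{5.3in}
\textsc{#1}\\ \emph{Input}: #2\\ \emph{Output}: #3\end{minipage}}\end{center}}

\title{Algebraic Compression into Rank Vertex Cover\\ via K\H{o}nig's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
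\maketitle

\begin{abstract}
Meesum, Panolan, Saurabh and Zehavi showed that \vclp can be compressed, with error probability $\varepsilon$, into an instance of \rvc with $\tilde{\cO}(k^7+k^{4.5}\log(1/\varepsilon))$ bits. Their matroid is built by a long sequence of moves to general position, contractions and reductions modulo random primes. In this paper, we give a short proof of their theorem. We write down the matroid at once, as the null space of a single random matrix, and its correctness is an application of K\H{o}nig's theorem. We also show how to dispense with the two algorithms that the original proof uses as black boxes, which lowers the size to $\tilde{\cO}(k^5+k^3\log(1/\varepsilon))$.
\end{abstract}

\section{Introduction}

Parameterized Complexity measures the power of preprocessing against a \emph{parameter} $k$ that accompanies the input. A \emph{polynomial compression} of a problem $\Pi$ into a problem $\widehat\Pi$ is a polynomial-time algorithm that turns an instance of $\Pi$ into an equivalent instance of $\widehat\Pi$ with $k^{\cO(1)}$ bits. When the two problems coincide, one speaks of a \emph{polynomial kernel}.

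For {\sc Vertex Cover}, the size of the solution is often too large to be a useful parameter, and one measures instead its excess over a lower bound. Let $\lp(G)$ be the minimum total weight of a \emph{fractional vertex cover} of $G$, that is, of non-negative vertex weights $x$ with $x_u+x_v\geq1$ on every edge $uv$. The \vclp problem is to decide, for a graph $G$ and a non-negative integer $k$, whether at most $\lp(G)+k$ vertices suffice to cover all edges. It captures, among other problems, {\sc Odd Cycle Transversal} and {\sc Almost 2-SAT}~\cite{LNRRS}.

Kratsch and Wahlstr\"om~\cite{KW} gave the first, randomized, polynomial kernel for \vclp. Their proof passes through {\sc Almost 2-SAT}, which they compress to $\tilde\cO(k^6)$ bits,\footnote{The notation $\tilde\cO$ suppresses powers of $\log k$.} and through a directed cut problem, to which they apply representative sets in gammoids. Recently, Koana and Kumabe~\cite{KK} derandomized the kernels for {\sc Odd Cycle Transversal} and {\sc Almost 2-SAT}.

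Meesum, Panolan, Saurabh and Zehavi~\cite{MPSZ} found a compression with a natural algebraic target. In \rvc, which goes back to Lov\'asz~\cite{flats}, every vertex carries a vector, and the cost of a vertex cover is the rank of its vectors. Their theorem is that \vclp has a randomized compression into \rvc of size $\tilde\cO(k^7+k^{4.5}\log(1/\varepsilon))$, where $\varepsilon$ bounds the probability that the output is not equivalent to the input. Their proof starts from an approximate vertex cover $Y$ and eliminates the vertices outside $Y$ one by one. Each is moved to general position in the span of its neighbors and then contracted. Along the way, the remaining vertices must be shown to stay co-loops, and the matrix is reduced modulo a new random prime in every round to keep its entries short. Finally, edges are discarded with the help of a lemma on flats in the symmetric square of a matroid.

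\medskip\noindent
{\bf Our Results and Methods.} We give a short proof of this theorem (Theorem~\ref{thm:main}). Our starting point is that once the part $T$ of a solution that covers $G[Y]$ is chosen, the remaining graph is bipartite. By K\H{o}nig's theorem, the total cost is $|T|$ plus a matching number. Up to an additive constant, this cost is already the rank function of a linear matroid, namely the dual of a transversal matroid. Hence one null space computation replaces the whole elimination process, and general position, contraction, co-loops and the control of growing entries all disappear. K\H{o}nig's theorem also bounds the rank directly in terms of $\lp(G)$, so no preliminary reduction to another parameterization is needed. For the edges, a single matrix identity replaces the analysis of flats.

Like~\cite{MPSZ}, the proof of Theorem~\ref{thm:main} calls a known approximation algorithm to find $Y$, and a known parameterized algorithm when $k\leq\log n$. Section~\ref{sec:smaller}, which is not needed for Theorem~\ref{thm:main}, removes both calls and obtains the better bound $\tilde\cO(k^5+k^3\log(1/\varepsilon))$.

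The plan of reducing first the rank and then the graph is that of~\cite{MPSZ,flats}, and our tools are standard. Duals of transversal matroids are the strict gammoids~\cite{IP}. Their representation by random matrices comes from Edmonds~\cite{Edmonds} and Marx~\cite{Marx}, and their use in compression from Kratsch and Wahlstr\"om~\cite{KW}. Keeping a basis of tensor products is Lov\'asz's argument for representative sets~\cite{flats}, applied to pairs of vertices in~\cite{KW}. Both tools are reviewed in~\cite[Section~3]{KK}. What we add is the observation that they lead from \vclp to \rvc directly.

\section{Preliminaries}\label{sec:prelims}

We write $\beta(G)$ for the minimum size of a vertex cover of $G$, and $\mu(G)$ for the maximum size of a matching. Recall that $\mu(G)\leq\lp(G)\leq\beta(G)$, and that the first two numbers are computable in polynomial time. Throughout, $n=|V(G)|\geq2$ and $0<\varepsilon\leq1/2$. Logarithms are binary, and polynomial time means polynomial in the input length and in $\log(1/\varepsilon)$. We use three textbook facts.

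\begin{proposition}[K\H{o}nig; see~\cite{LP}]
Every bipartite graph $H$ satisfies $\beta(H)=\mu(H)$.
\end{proposition}

\begin{proposition}[\cite{Schwartz,Zippel}]\label{prop:sz}
A non-zero polynomial of degree at most $d$ over a field vanishes with probability at most $d/N$ when its variables are drawn independently and uniformly from a set of $N$ field elements.
\end{proposition}

\begin{proposition}\label{prop:prime}
Given a positive integer $N$ and $\delta>0$, in time polynomial in $\log N$ and $\log(1/\delta)$ one can either find a prime in $(N,2N]$ or, with probability at most $\delta$, report failure.
\end{proposition}

For the last fact, one tests random integers for primality~\cite{AKS}. By Chebyshev's bounds, each is prime with probability $\Omega(1/\log N)$.

\subsection{Matroids}

A linear matroid is given by a matrix $M$ over a field, and we only need its rank function: $\rk_M(T)$ is the dimension of the span of the columns indexed by $T$.

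\begin{definition}
Let $H$ be a graph, and let $M$ be a matrix with one column $m_v$ for each $v\in V(H)$. We put $\tau(H,M)=\min\{\rk_M(T): T\text{ is a vertex cover of }H\}$. An instance $(H,M,\ell)$ of \rvc asks whether $\tau(H,M)\leq\ell$.
\end{definition}

To \emph{answer} \Yes or \No means to output a fixed instance, with a one-row matrix, that has this answer.

\smallskip\noindent
{\bf The Field.} The definition of \rvc in~\cite{MPSZ} does not prescribe a field. Our matrices are over a prime field $\F_p$, and $p$ is part of the output. The arXiv version of~\cite{MPSZ} also outputs residues modulo a prime $q$, although it describes them as real numbers. Its Lemma~9, which performs this reduction, must be read over $\F_q$, since over the reals dependencies can be lost. For example, the parallel vectors $(1,2)$ and $(a,2a)$ have residues that are independent over $\mathbb{R}$ whenever $(a\bmod q)>q/2$. We do not claim our size bounds for real matrices.

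\section{Compression}\label{sec:compression}

Fix a graph $G$ and a vertex cover $Y$, and let $S=V(G)\setminus Y$. For $U\subseteq Y$, let $G[U,S]$ be the bipartite graph formed by the edges between $U$ and $S$. Put
\[
\nu(U)=\mu(G[U,S])\qquad\text{and}\qquad r=|Y|-\nu(Y).
\]
The compression has two steps.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item We replace the independent set $S$ by a matrix with $r$ rows (Section~\ref{sec:rank}).
\item We discard all but $r^2$ edges of $G[Y]$ (Section~\ref{sec:graph}).
\end{enumerate}
Both steps work for every $Y$. In Section~\ref{sec:choose} we choose $Y$ so that $r$ is small.

\subsection{Covers and Matchings}

We begin with two consequences of K\H{o}nig's theorem.

\begin{lemma}\label{lem:konig}
$\beta(G)=\min\{|T|+\nu(Y\setminus T): T\text{ is a vertex cover of }G[Y]\}$.
\end{lemma}
\begin{proof}
As $S$ is independent, the vertex covers of $G$ are exactly the disjoint unions of a vertex cover $T$ of $G[Y]$ and a vertex cover of $G[Y\setminus T,S]$. For fixed $T$, the second part has minimum size $\nu(Y\setminus T)$ by K\H{o}nig's theorem.
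\end{proof}

The second inequality below is the Lov\'asz--Plummer bound~\cite{LP,GP}.

\begin{lemma}\label{lem:gap}
We have $r\leq2(|Y|-\lp(G))$ and $\beta(G)-\mu(G)\leq2(\beta(G)-\lp(G))$.
\end{lemma}
\begin{proof}
Let $C$ be a vertex cover of $G[Y,S]$ of size $\nu(Y)$. The average of the indicator vectors of $Y$ and $C$ is a fractional vertex cover of $G$. Indeed, an edge inside $Y$ receives weight $1$ from $Y$, and any other edge receives at least $1/2$ from each set. Thus $2\,\lp(G)\leq|Y|+\nu(Y)=2|Y|-r$. For the second inequality, apply the first to a minimum vertex cover and use $\nu(Y)\leq\mu(G)$.
\end{proof}

\subsection{Rank Reduction}\label{sec:rank}

The first step solves the following problem.
\problemdefn{Rank Reduction}{A graph $G$ and a vertex cover $Y$.}{A matrix $M$ with $r$ rows such that $\tau(G[Y],M)=\beta(G)-\nu(Y)$.}

Let $N$ be a positive integer and let $p>N$ be a prime. Form a matrix $A$ over $\F_p$ with rows indexed by $Y$ and columns indexed by $S$. The entries $A_{ys}$ with $ys\in E(G)$ are drawn independently and uniformly from $\{0,\ldots,N-1\}$, and all other entries are zero. Let $M$ be a matrix whose rows are a basis of
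\[
Z=\{z\in\F_p^Y: zA=0\}.
\]

\begin{lemma}\label{lem:rank}
With probability at least $1-n^{r+1}/N$, the matrix $M$ has $r$ rows and $\tau(G[Y],M)=\beta(G)-\nu(Y)$.
\end{lemma}
\begin{proof}
Let $A_U$ consist of the rows of $A$ indexed by $U$. We first show that, with the stated probability,
\begin{equation}\label{eq:generic}
\rk(A_U)=\nu(U)\qquad\text{for all }U\subseteq Y.
\end{equation}
The inequality $\leq$ always holds, because a non-zero term in the expansion of a minor is a matching. For the converse, call $U$ \emph{matchable} if $\nu(U)=|U|$. If $U$ is matched onto $S'\subseteq S$, then the minor on $U\times S'$ is a non-zero polynomial of degree at most $n$ in the random entries, as distinct matchings give distinct monomials. By Proposition~\ref{prop:sz}, the rows of $A_U$ are then independent except with probability $n/N$. There are at most $\binom{|Y|}{r}\leq n^r$ matchable sets of size $\nu(Y)$, so with probability at least $1-n^{r+1}/N$ all of them have independent rows. Every matchable set lies in one of these, since augmenting a matching keeps matched vertices matched. As every $U$ contains a matchable set of size $\nu(U)$, we obtain~\eqref{eq:generic}.

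Assume~\eqref{eq:generic}. Then $\dim Z=|Y|-\nu(Y)=r$. For $T\subseteq Y$, project $Z$ onto the coordinates in $T$. The image has dimension $\rk_M(T)$, and the kernel is a copy of the left null space of $A_{Y\setminus T}$. Therefore,
\[
\rk_M(T)=r-\bigl(|Y\setminus T|-\nu(Y\setminus T)\bigr)=|T|+\nu(Y\setminus T)-\nu(Y).
\]
Minimize over the vertex covers $T$ of $G[Y]$ and apply Lemma~\ref{lem:konig}.
\end{proof}

\subsection{Graph Reduction}\label{sec:graph}

The second step is deterministic.
\problemdefn{Graph Reduction}{A graph $H$, and a matrix $M$ over $\F_p$ with $r$ rows and columns indexed by $V(H)$.}{A subgraph $H'$ with at most $r^2$ edges and $2r^2$ vertices such that $\tau(H',M')=\tau(H,M)$, where $M'$ is the restriction of $M$ to $V(H')$.}

\begin{lemma}\label{lem:graph}
{\sc Graph Reduction} is solvable in polynomial time.
\end{lemma}
\begin{proof}
Order the ends of each edge $uv$ arbitrarily, and assign to it the $r\times r$ matrix $m_um_v^\top$. By Gaussian elimination, select at most $r^2$ edges whose matrices span those of all edges. Let $H'$ consist of the selected edges and their ends. Clearly, $\tau(H',M')\leq\tau(H,M)$.

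Conversely, let $T$ be a vertex cover of $H'$, let $W$ be the span of its columns, and let $P$ be a matrix with kernel $W$. The matrix
\[
P\,(m_um_v^\top)\,P^\top=(Pm_u)(Pm_v)^\top
\]
is zero if and only if $m_u\in W$ or $m_v\in W$. It is zero for all selected edges, and hence, by linearity, for all edges of $H$. Thus $\{v\in V(H):m_v\in W\}$ is a vertex cover of $H$ of rank at most $\dim W=\rk_{M'}(T)$.
\end{proof}

Together, the two steps give the following.

\begin{corollary}\label{cor:both}
There is a randomized polynomial-time algorithm that, given $G$, a vertex cover $Y$, an integer $t$ and $\varepsilon$, outputs an instance of \rvc that is equivalent to the statement $\beta(G)\leq t$ with probability at least $1-\varepsilon$. If $|Y|\leq\lp(G)+s$, where $s\geq1$, then the output always has at most $2s$ rows and $\cO(s^4\log n+s^3\log(1/\varepsilon))$ bits.
\end{corollary}
\begin{proof}
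Let $\ell=t-\nu(Y)$. Since $\nu(Y)\leq\beta(G)\leq|Y|$, we can answer at once unless $0\leq\ell<r$. Let $N$ be the least power of two with $N\geq2n^{r+1}/\varepsilon$. Find a prime $p\in(N,2N]$ by Proposition~\ref{prop:prime} with $\delta=\varepsilon/2$, and compute $M$. If no prime is found, or if $M$ does not have $r$ rows, answer \Yes. Otherwise, apply Lemma~\ref{lem:graph} to $(G[Y],M)$ and output $(H',M',\ell)$.

By Lemma~\ref{lem:rank}, the probability of error is at most $\varepsilon/2+\varepsilon/2$. The size is dominated by the at most $2r^3$ entries of $M'$, each of which has $\cO(r\log n+\log(1/\varepsilon))$ bits. Finally, $r\leq2s$ by Lemma~\ref{lem:gap}.
\end{proof}

\subsection{Choosing the Cover}\label{sec:choose}

We finish with the same two published algorithms as~\cite{MPSZ}.

\begin{proposition}[\cite{LNRRS}]\label{prop:fpt}
\vclp can be decided in time $2.3146^k n^{\cO(1)}$.
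\end{proposition}

\begin{proposition}[\cite{MRSSS}, using~\cite{ACMM}]\label{prop:approx}
For some constant $c\geq1$, a randomized algorithm computes, in time polynomial in $n$ and $\log(1/\delta)$, a vertex cover of $G$ that has size at most $\mu(G)+c\sqrt{\log n}\,(\beta(G)-\mu(G))$ with probability at least $1-\delta$.
\end{proposition}

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given an instance $(G,k)$ of \vclp and $\varepsilon$, outputs an instance of \rvc with $\cO(k^7+k^{4.5}\log(1/\varepsilon))$ bits that is equivalent to $(G,k)$ with probability at least $1-\varepsilon$.
\end{theorem}
\begin{proof}
If $k\leq\log n$, then Proposition~\ref{prop:fpt} gives the answer in polynomial time. Otherwise, let $s=2ck^{3/2}$, and compute $Y$ by Proposition~\ref{prop:approx} with $\delta=\varepsilon/2$. If $|Y|>\lp(G)+s$, answer \No. A \Yes-instance has $\beta(G)-\mu(G)\leq2k$ by Lemma~\ref{lem:gap}, so it is rejected here with probability at most $\varepsilon/2$. If $|Y|\leq\lp(G)+s$, apply Corollary~\ref{cor:both} with $t=\lfloor\lp(G)\rfloor+k$ and error $\varepsilon/2$. As $\log n<k$, the output has $\cO(k^6\cdot k+k^{4.5}\log(1/\varepsilon))$ bits.
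\end{proof}

\section{A Smaller Compression}\label{sec:smaller}

The proof of the theorem of~\cite{MPSZ} is now complete. In this section we show that it can also be obtained, with a better bound, without Propositions~\ref{prop:fpt} and~\ref{prop:approx}. The latter rests on the rounding of a semidefinite program. We use instead the following classical linear program, where $x(U)$ stands for $\sum_{v\in U}x_v$.

\begin{proposition}[{\cite[Section~9.1]{GLS}}]\label{prop:oddlp}
In polynomial time, one can minimize $x(V(G))$ over the fractional vertex covers $x\in[0,1]^{V(G)}$ that satisfy $x(V(C))\geq(|V(C)|+1)/2$ for every odd cycle $C$.
\end{proposition}

We round it by the region growing method of Leighton and Rao~\cite{LR} and of Garg, Vazirani and Yannakakis~\cite{GVY}. The resulting ratio is not new: Kratsch and Wahlstr\"om~\cite{KW} credit an $\cO(\log\mathsf{OPT})$-approximation for {\sc Almost 2-SAT} to Even et al., and improve it using their kernel. Put $h(g)=12g\lceil\log(12g+2)\rceil$.

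\begin{lemma}\label{lem:round}
A vertex cover of $G$ of size at most $\mu(G)+h(\beta(G)-\mu(G))$ can be found in deterministic polynomial time.
\end{lemma}
\begin{proof}
Let $x$ be the solution given by Proposition~\ref{prop:oddlp}, and let $K=x(V(G))-\mu(G)$. Every vertex cover is feasible, so $0\leq K\leq\beta(G)-\mu(G)$. Put $\lambda=12\lceil\log(12K+2)\rceil$.

On a closed walk of length $2j+1$, the values of $x$, counted with multiplicity, sum to at least $j+1$. Indeed, this says that the non-negative numbers $x_u+x_v-1$ sum to at least $1$ over the edges of the walk, and they already do so over an odd cycle contained in it.

Fix a maximum matching. Its edges and the unmatched vertices partition $V(G)$ into \emph{blocks} of size two and one. Give each block $b$ the weight $w(b)=x(b)-|b|+1\geq0$. The weights sum to $K$.

\smallskip\noindent
{\bf Claim.} \emph{Let $G'$ be induced by a non-empty family of blocks. In polynomial time, one can find an independent set $B$ of $G'$ and a non-empty family $R$ of blocks of $G'$ such that $R$ covers the closed neighborhood $N_{G'}[B]$, and at most $\lambda w(R)$ blocks of $R$ are disjoint from~$B$.}

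\smallskip
Starting from $G$, apply the claim and delete the blocks of $R$, until nothing is left. The union $I$ of the sets $B$ is independent, and at most $\lambda K$ blocks are disjoint from it. So the vertex cover $V(G)\setminus I$ has size at most $\sum_b(|b|-1)+\lambda K=\mu(G)+h(K)$, as required.

It remains to prove the claim. If $x_v>2/3$ for all $v\in V(G')$, then every block of $G'$ has weight above $1/3$, and we take $B=\emptyset$ and all blocks of $G'$. Otherwise, fix $v\in V(G')$ with $x_v\leq2/3$. For every walk $u,y,z$ in $G'$ such that $\{y,z\}$ is a block, draw an arc from $u$ to $z$ of length $w(\{y,z\})$. Let $d(u)$ be the distance from $v$ to $u$ along these arcs. A shortest path to $u$ with $j$ arcs gives a walk of length $2j$ in $G'$, on which $x$ sums to $x_v+j+d(u)$.

For $0\leq\rho<1/6$, let $B_\rho=\{u:d(u)\leq\rho\}$. This set is independent. Otherwise, the walks to two adjacent vertices $u,u'\in B_\rho$ would form a closed walk of length $2(j+j')+1$ with sum $x_v+j+j'+d(u)+d(u')<j+j'+1$. Let $R_\rho$ be the family of blocks meeting $N_{G'}[B_\rho]$, which includes the block of $v$. Let $f(\rho)$ count the blocks of $R_\rho$ that are disjoint from $B_\rho$. We need a radius with $f(\rho)\leq\lambda w(R_\rho)$.

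Consider a block $b$ counted by $f(\rho)$, and choose $u\in N_{G'}[b]$ with $d(u)$ minimum. Then $d(u)\leq\rho$, so $u\notin b$, and $u$ has a neighbor $y\in b$. We check that $\rho<d(u)+w(b)$.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item If $b=\{y,z\}$, then $\rho<d(z)\leq d(u)+w(b)$.
\item If $b=\{y\}$, extend the walk to $u$ by $y$. Its $2j+2$ vertices pair up into $j+1$ edges, so $x_v+j+d(u)+x_y\geq j+1$. Thus $d(u)+w(b)\geq1/3>\rho$.
\end{itemize}
Hence each block $b$ is counted only within an interval of radii of length $w(b)$, and
\[
F(\rho):=\int_0^\rho f(\sigma)\,d\sigma\leq w(R_\rho)\leq K.
\]
Suppose that $f(\rho)>\lambda w(R_\rho)$ for all $\rho<1/6$. Then $f\geq1$, so $F(1/12)\geq1/12$. Moreover, $F'\geq\lambda F$ at all but finitely many points. It follows that $K\geq F(1/6)\geq e^{\lambda/12}/12>K$, a contradiction. So a suitable radius exists, and we find it by trying the at most $n$ distinct sets~$B_\rho$.
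\end{proof}

\begin{theorem}\label{thm:smaller}
Theorem~\ref{thm:main} holds with an output of $\tilde\cO(k^5+k^3\log(1/\varepsilon))$ bits.
\end{theorem}
\begin{proof}
Let $s=h(2k)+1=\tilde\cO(k)$, and compute $Y$ by Lemma~\ref{lem:round}. If $|Y|>\lp(G)+s$, answer \No, which is correct by Lemma~\ref{lem:gap}. Otherwise, apply Corollary~\ref{cor:both} with $t=\lfloor\lp(G)\rfloor+k$ to obtain an instance $(H,M,\ell)$. If $\log n<s$, it has $\cO(s^5+s^3\log(1/\varepsilon))$ bits, and we output it.

If $s\leq\log n$, we solve this instance. Start with the subspace $W=\{0\}$. While some edge $uv$ has $m_u,m_v\notin W$, branch into enlarging $W$ by $m_u$ or by $m_v$. At each leaf, $\{v:m_v\in W\}$ is a vertex cover of rank $\dim W$. For any vertex cover $T$, some leaf has $W$ inside the span of $T$. Thus $\tau(H,M)$ is the least value of $\dim W$ at a leaf. Each step increases $\dim W$, and $M$ has at most $2s$ rows, so there are at most $2^{2s}\leq n^2$ leaves.
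\end{proof}

\section{Conclusion}

We have seen that, given a nearly optimal vertex cover, the compression of \vclp into \rvc consists of two Gaussian eliminations. The first computes the null space of a random biadjacency matrix, and the second selects a basis among the edges.

In Theorem~\ref{thm:smaller}, randomness is used only to choose the prime $p$ and the matrix $A$. The deterministic method of Koana and Kumabe~\cite{KK} represents each element by a subspace and preserves ranks only approximately, so it does not directly yield a matrix as in Lemma~\ref{lem:rank}. We close with a question: can the size bound of Theorem~\ref{thm:smaller} be matched, for instance with $\tilde\cO(k^5)$ bits, by a deterministic compression into \rvc?

\begin{thebibliography}{99}
\small
\bibitem{ACMM} A.~Agarwal, M.~Charikar, K.~Makarychev and Y.~Makarychev. $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. In \emph{STOC}, 573--581, 2005.

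\bibitem{AKS} M.~Agrawal, N.~Kayal and N.~Saxena. PRIMES is in P. \emph{Ann. of Math.} 160:781--793, 2004.

\bibitem{Edmonds} J.~Edmonds. Systems of distinct representatives and linear algebra. \emph{J. Res. Nat. Bur. Standards} 71B:241--245, 1967.

\bibitem{GVY} N.~Garg, V.~V. Vazirani and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.} 25(2):235--251, 1996.

\bibitem{GP} S.~Garg and G.~Philip. Raising the bar for Vertex Cover: Fixed-parameter tractability above a higher guarantee. In \emph{SODA}, 2016. arXiv:1509.03990.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{IP} A.~W. Ingleton and M.~J. Piff. Gammoids and transversal matroids. \emph{J. Combin. Theory Ser. B} 15:51--68, 1973.

\bibitem{KK} T.~Koana and S.~Kumabe. A deterministic polynomial kernel for Odd Cycle Transversal. arXiv:2609.29141, 2026.

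\bibitem{KW} S.~Kratsch and M.~Wahlstr\"om. Representative sets and irrelevant vertices: New tools for kernelization. \emph{J. ACM} 67(3), 2020. Preliminary version in \emph{FOCS} 2012, arXiv:1111.2195.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM} 46(6):787--832, 1999.

\bibitem{LNRRS} D.~Lokshtanov, N.~S. Narayanaswamy, V.~Raman, M.~S. Ramanujan and S.~Saurabh. Faster parameterized algorithms using linear programming. \emph{ACM Trans. Algorithms} 11(2), 2014.

\bibitem{flats} L.~Lov\'asz. Flats in matroids and geometric graphs. In \emph{Combinatorial Surveys}, 45--86. Academic Press, 1977.

\bibitem{LP} L.~Lov\'asz and M.~D. Plummer. \emph{Matching Theory}. North-Holland, 1986.

\bibitem{Marx} D.~Marx. A parameterized view on matroid optimization problems. \emph{Theoret. Comput. Sci.} 410(44):4471--4479, 2009.

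\bibitem{MPSZ} S.~M. Meesum, F.~Panolan, S.~Saurabh and M.~Zehavi. Rank Vertex Cover as a natural problem for algebraic compression. \emph{SIAM J. Discrete Math.} 33(3):1277--1296, 2019. Our comparisons refer to the version arXiv:1705.02822.

\bibitem{MRSSS} S.~Mishra, V.~Raman, S.~Saurabh, S.~Sikdar and C.~R. Subramanian. The complexity of K\"onig subgraph problems and above-guarantee vertex cover. \emph{Algorithmica} 61(4):857--881, 2011.

\bibitem{Schwartz} J.~T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27(4):701--717, 1980.

\bibitem{Zippel} R.~Zippel. Probabilistic algorithms for sparse polynomials. In \emph{EUROSAM}, 216--226, 1979.
\end{thebibliography}

\end{document}
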